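\documentclass{amsart}

\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}

\title[Large structures from one injective sheaf]{Grothendieck's large structures in finite order arithmetic, from one injective sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: McLarty showed that toposes, sheaf cohomology and derived categories need only the logical strength of finite order arithmetic. We give a simpler proof. Every sheaf of modules on a site has a resolution whose terms are all the same injective sheaf. Such a resolution is a sequence in one set of endomorphisms, so it needs no replacement. This eliminates Barr covers and the recoding of iterated embeddings. A direct expansion of models takes the place of cut elimination.

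\section{Outline}

Cohomology attaches a large category of sheaves to each scheme. SGA~4 houses these categories in universes, whose existence ZFC cannot prove. \citet{McL11} uses two weak theories instead. The set theory MC is Zermelo's, with choice and with bounded separation. It is equiconsistent with finite order arithmetic \citep{Mathias}. The theory MTT adds classes of sets and collections of classes. McLarty's foundation for EGA and SGA rests on the following results, which we gather in one statement.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item MC proves that the sheaves on a small site satisfy the axioms of an elementary topos, and that every sheaf of modules on a small ringed site has an infinite injective resolution. The resolution is one set, and can be specified without choice.
\item MTT is conservative over MC.
\item MTT proves that Grothendieck toposes are elementary toposes, that left exact functors on sheaves of modules have derived functors, and that the comparison lemma and Giraud's theorem hold. It provides derived categories, the 2-category of sheaf toposes, and the collection of fibred categories.
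\end{enumerate}
\end{maintheorem}

The level cannot be lowered. The internal logic of an elementary topos with natural numbers is intuitionistic type theory \citep[Part~II]{LS}, which interprets finite order arithmetic by double negation.

The earlier proof has two substantial steps. For resolutions, it recodes the iterated injective embeddings of a module by subsets and equivalence relations in a function set. It runs this construction inside a Barr cover of the given topos and pushes the result down, with separate lemmas to keep families of sheaves within sets. For conservativity it appeals to cut elimination. The published version \citep{McL20}, as expounded by \citet{Wheeler}, retains the recoding and the cut elimination.

Sections~\ref{S:sets}--\ref{S:MC} replace the first step by three short lemmas. They give an injective sheaf $W$ which contains the given sheaf $F$ and a copy of each of its own separated quotients. The resolution is then
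\[0\to F\to W\to W\to W\to\cdots\]
and only its maps remain to be chosen. No second topos, transfinite recursion or sheafification enters the construction. Section~\ref{S:MTT} replaces the second step by a one paragraph argument. Sections~\ref{S:cats}--\ref{S:tools} prove part~(3) along standard lines, supplying the bounds MC requires. No result of McLarty's paper is assumed.

\section{Set theory without replacement}\label{S:sets}

The axioms of MC are extensionality, empty set, pairing, union, power set, infinity, choice, and separation for formulas with bounded quantifiers. They give products, function sets, quotients and the number systems. A quantifier over subsets of a given set, or functions between given sets, is bounded by a power set. A \emph{family} always means a function which exists as a set. The constructions of Section~\ref{S:MC} are structural, so they also serve for the categorical set theory ETCS.

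Zorn's lemma holds for any partially ordered set, since Zermelo's method proves it using only subsets of that set. Dependent choice holds for any relation on a set: choose a successor for each element and iterate this function. What MC lacks is recursion whose stages are not confined to a set given in advance. The comparison theorem for resolutions and the horseshoe lemma \citep[\S\S2.2--2.3]{Weibel} are unaffected. They choose maps between sets already given, so dependent choice proves them.

We need one size bound. For any set $B$ put
\[\Lambda=\Lambda(B)=(B\sqcup\N)^{\N},\qquad \Theta=2^{\Lambda}.\]
Constant sequences embed $B$ and $\N$ in $\Lambda$. A pairing function on $\N$ specifies bijections $\Lambda^{\N}\cong\Lambda\times\Lambda\cong\Lambda$, and so a coding of finite sequences from $\Lambda$ by elements of $\Lambda$. It follows that
\[\Theta^{\Lambda}\cong 2^{\Lambda\times\Lambda}\cong\Theta.\]
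Once $B$ is fixed, call a set \emph{narrow} if it injects into $\Theta$. Then $\Lambda$ and $\mathbb{R}$ are narrow. Subsets and quotients of narrow sets are narrow, and if $Y$ is narrow so is $Y^\Lambda$. In particular finite products of narrow sets are narrow, and so is the set of finite sequences in a narrow set.

\section{Sheaves and resolutions in MC}\label{S:MC}

All proofs in this section are in MC.

\subsection{Sheaves}

A presheaf on a small category $\cC$ is one set of sections, partitioned by the objects, with a restriction operation $(f,s)\mapsto f^*s$. A small site $(\cC,J)$ has a set $J$ of covering sieves. A sheaf is a presheaf in which each matching family on a covering sieve has exactly one amalgamation.

\begin{theorem}\label{T:topos}
The sheaves on a small site satisfy the elementary topos axioms. Every family of them has a product and a disjoint, stable coproduct. They have a generating family.
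\end{theorem}

\begin{proof}
The sets of MC satisfy the topos axioms. We quote two first order consequences of these axioms \citep[Ch.~V]{MM}. The presheaves on an internal category of a topos form a topos. The sheaves for a Lawvere--Tierney topology on a topos form a topos, and their inclusion has a left exact left adjoint $\mathbf a$. Now $J$ is a subpresheaf of the presheaf of sieves, and its classifying map is a Lawvere--Tierney topology with the same sheaves. This proves the first claim.

The sections of a family $(P_i)$ of presheaves lie in one set, so its product and coproduct can be formed objectwise. A product of sheaves is a sheaf. For the sheaf coproduct apply $\mathbf a$ once, to $\coprod P_i$. It is disjoint and stable because $\mathbf a$ is left exact. Also $\mathbf aP_i$ is the subsheaf of $\mathbf a\coprod P_i$ whose sections come locally from $P_i$, so the $\mathbf aP_i$ form a family. Taking the $P_i$ to be the representables gives generators.
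\end{proof}

As in any topos, the modules over a sheaf of rings form an Abelian category. Kernels are computed objectwise. The image of a map consists of the sections lying locally in its objectwise image.

\subsection{One injective sheaf}\label{SS:W}

\citet{Baer} and \citet{Tohoku} construct injectives by transfinite recursion. \citet{ES} avoid this for ordinary modules, and McLarty carries their method to sheaves through the covers of \citet{Barr}.\footnote{In the arXiv text the descent along the cover $f$ needs repair: the direct image of a resolution of $f^*F$ resolves $f_*f^*F$ rather than $F$.} We apply it to presheaves. Lemma~\ref{L:D} is standard group theory. Lemma~\ref{L:I} is Eckmann and Schopf's coinduction, and Lemma~\ref{L:W} adapts their argument for injective hulls. That separated injective presheaves are injective sheaves belongs to the localization theory of \citet[Ch.~III]{Gabriel}, and is stated for ringed sites by \citet{DLL}. What we add is a size bound under which one sheaf serves in every degree.

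Fix a small site $(\cC,J)$, a sheaf of rings $\cO$, and a sheaf of $\cO$-modules $F$. Let $B$ be the disjoint union of the arrows of $\cC$, the sections of $\cO$, and the sections of $F$. In this subsection a \emph{module} is a presheaf of left $\cO$-modules. It is narrow if its set of sections is. So $F$ is narrow.

\begin{lemma}\label{L:D}
The group $D$ of finitely supported functions $\Theta\to\RZ$ is narrow and injective. Every narrow Abelian group embeds in it.
\end{lemma}

\begin{proof}
Elements of $D$ are described by finite sequences in $\Theta\times\RZ$, so $D$ is narrow. It is divisible, hence injective by Zorn's lemma. In a narrow group $A$, take a maximal set of nonzero cyclic subgroups whose sum $A'$ is direct. By maximality every nonzero subgroup of $A$ meets $A'$ nontrivially. Each cyclic group embeds in $\RZ$, so $A'$ embeds in $D$. Extend this embedding to $A$. The kernel meets $A'$ trivially, so is zero.
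\end{proof}

\begin{lemma}\label{L:I}
There is a narrow injective module $I$ in which every narrow module embeds, and in which every matching family on a sieve has an amalgamation.
\end{lemma}

\begin{proof}
Let $I(U)$ consist of the functions $t$ assigning an element $t(f,r)\in D$ to each arrow $f\colon V\to U$ and each $r\in\cO(V)$, additively in $r$. For $g\colon U'\to U$ and $a\in\cO(U)$ put
\[(g^*t)(f,r)=t(gf,r),\qquad (at)(f,r)=t(f,\,r\cdot f^*a).\]
This is a module. Extension by zero injects its sections into $B\times D^{B\times B}$, so it is narrow.

For any module $P$, module maps $\varphi\colon P\to I$ correspond to arbitrary families of additive maps $\chi_V\colon P(V)\to D$, by the mutually inverse formulas
\[\varphi(s)(f,r)=\chi_V(r\cdot f^*s),\qquad \chi_U(s)=\varphi(s)(1_U,1).\]
To extend $\varphi$ to a larger module, extend each $\chi_V$. So $I$ is injective. If $P$ is narrow, choose each $\chi_V$ monic. Then $\varphi$ is monic by the second formula.

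Given a matching family $(t_f)_{f\in S}$, put $t(f,r)=t_f(1,r)$ for $f\in S$, and $t(f,r)=0$ otherwise. For $f\in S$ we have $(f^*t)(g,r)=t_{fg}(1,r)=t_f(g,r)$. So $t$ amalgamates the family.
\end{proof}

The sections of a module $P$ which vanish on some covering sieve form a submodule $\tau P$. The module is \emph{separated} if $\tau P=0$, that is, if amalgamations on covering sieves are unique. By the transitivity axiom for $J$, the quotient $P/\tau P$ is always separated.

\begin{lemma}\label{L:W}
Some retract $W$ of $I$ is an injective sheaf in which every narrow separated module embeds.
\end{lemma}

\begin{proof}
By Zorn's lemma take a maximal separated submodule $W\subseteq I$, and then a submodule $K\subseteq I$ maximal subject to $K\cap W=0$. Regard $W$ as a submodule of $I/K$. By maximality of $K$, every nonzero submodule of $I/K$ meets $W$ nontrivially. As $\tau(I/K)\cap W=\tau W=0$, the module $I/K$ is separated.

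Extend the inclusion $W\to I$ to a map $I/K\to I$. Its kernel meets $W$ trivially, so is zero. Its image is therefore separated and contains $W$, so equals $W$. Thus $I\to I/K\to W$ is a retraction with kernel $K$.

As a retract of $I$, the module $W$ is injective and has amalgamations. Being separated, it is a sheaf. Monics of sheaves are monics of presheaves, so $W$ is injective among sheaves.

Finally embed a narrow separated module $P$ in $I$. The direct sum $W\oplus(P\cap K)$ is separated, so $P\cap K=0$ by maximality of $W$. Hence the retraction embeds $P$ in $W$.
\end{proof}

\subsection{Resolutions}

\begin{theorem}\label{T:res}
Every sheaf of modules $F$ on a small ringed site has an injective resolution $0\to F\to W\to W\to\cdots$ which exists as one set.
\end{theorem}

\begin{proof}
Take $W$ from Lemma~\ref{L:W}. Let $u\colon A\to N$ be any map of sheaves of modules with $N$ narrow, and let $Q$ be its presheaf cokernel. Then $Q/\tau Q$ is narrow and separated, so embeds in $W$. The kernel of the resulting map $v\colon N\to W$ consists of the sections lying locally in $u(A)$. So
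\begin{equation}\label{E:step}
A\xrightarrow{\ u\ }N\xrightarrow{\ v\ }W\quad\text{is exact.}
\end{equation}
Apply this to $0\to F$ to get $F\to W$, and again to get $d^0\colon W\to W$. It also shows that each $u\in\End(W)$ has a successor $v\in\End(W)$ satisfying \eqref{E:step}, which is a bounded condition. Dependent choice in the set $\End(W)$ gives $d^0,d^1,d^2,\dots$.
\end{proof}

The choices can be removed afterwards, by the familiar duality between retracts of an object and projective modules over its endomorphism ring.

\begin{corollary}\label{C:spec}
A formula with only the ringed site and $F$ as parameters specifies an injective resolution of $F$.
\end{corollary}

\begin{proof}
The definition of $I$ involved no choice. Let $\Omega$ be the product of all submodules of $I$ which are sheaves and retracts of $I$. It is an injective sheaf, with $W$ as a retract. Put $E=\End(\Omega)$ and $M=\Hom(F,\Omega)$, a left $E$-module. Each left $E$-module $N$ gives a sheaf of $\cO$-modules $N^\vee(U)=\Hom_E(N,\Omega(U))$.

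Let $L$ be the free $E$-module on $Y=\Lambda(E\sqcup M)$. The coding in Section~\ref{S:sets} specifies surjections $Y\to M$ and $\sigma\colon Y\to L$, where elements coding nothing of the required kind go to $0$. The first extends to a linear map $\partial_0\colon L\to M$. Let $\partial_{n+1}\colon L\to L$ send a basis element $y$ to $\sigma(y)$ if $\partial_n\sigma(y)=0$, and to $0$ otherwise. This specifies a free resolution $L_\bullet$ of $M$. Its dual, preceded by evaluation $F\to M^\vee$, is a specified complex
\[0\to F\to\Omega^Y\to\Omega^Y\to\cdots\]
and $\Omega^Y$ is injective.

To see it is exact, take the resolution $W^\bullet$ of Theorem~\ref{T:res}. Since $\Omega$ is injective, $\Hom(W^\bullet,\Omega)$ resolves $M$. Its terms are retracts of $E$, hence projective, so it is homotopy equivalent to $L_\bullet$ over $M$. Evaluation $W\to\Hom(W,\Omega)^\vee$ is invertible, because that holds for $\Omega$ and passes to retracts. Thus $L_\bullet^\vee$ is homotopy equivalent to $W^\bullet$ under $F$.
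\end{proof}

\section{Classes and collections}\label{S:MTT}

\subsection{Conservativity}

MTT adds to MC variables for classes of sets and collections of classes, with membership relations and finite tuples. A formula is \emph{set theoretic} if it quantifies only over sets, though it may have parameters of any type. Each such formula gives an abstract, naming the class or collection of things satisfying it. Quantifiers can be instantiated by abstracts, and equal sets belong to the same classes.

The separation scheme remains that of MC, with no classes or collections in it. This is essential to McLarty's theory: if classes were admitted, naming any formula by a class would give unbounded separation. It also makes conservativity immediate.

\begin{theorem}\label{T:cons}
Every sentence of MC provable in MTT is provable in MC.
\end{theorem}

\begin{proof}
Suppose MC does not prove $\phi$, and take a model $\mathcal M$ of MC in which $\phi$ fails. Let the classes be all subsets of its domain, the collections all sets of such subsets, and the tuples actual tuples. Interpret the new membership relations by actual membership. Every abstract then denotes an object of the right type, so the rules for abstracts and quantifiers are sound. The axioms of MC concern only $\mathcal M$, so they still hold. This is a model of MTT in which $\phi$ fails.
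\end{proof}

Expansion of models is the classical method for G\"odel--Bernays set theory \citep{Novak}. There one must restrict the classes because they occur in replacement. Here no restriction is needed, and the same proof covers all finite types, as in \citet{McL20}. For our three levels it uses a fixed finite number of power sets of a countable model, so it can be carried out in MC itself. Cut elimination \citep{Takeuti} gives the same theorem in a still weaker metatheory.

\section{Categories in MTT}\label{S:cats}

From here on we work in MTT. The class of all sets plays the part of the universe. A class category is \emph{locally small} if each set of objects spans a full subcategory which is a set, structure maps included. Bounded separation then applies within that subcategory. A presheaf or transformation on such a category is locally small if its restriction to each small subcategory is a set. An \emph{equivalence} is a full, faithful and essentially surjective functor.

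\subsection{Toposes}

The sheaves on a small site form a class category $\mathrm{Sh}(\cC,J)$. It is locally small, since the sections of any set of sheaves lie in one set $S$, and their maps lie in the power set of $S\times S$. A \emph{Grothendieck topos} is a class category equivalent to some $\mathrm{Sh}(\cC,J)$. The topos axioms are invariant under equivalence, so Theorem~\ref{T:topos} makes every Grothendieck topos an elementary topos.

\subsection{Derived functors}

\begin{theorem}
Every left exact class functor $\Phi$ from sheaves of $\cO$-modules to Abelian groups is the degree zero part of an effaceable $\delta$-functor $(R^n\Phi)$.
\end{theorem}

\begin{proof}
Let $R^n\Phi(F)$ be the $n$-th cohomology of $\Phi$ applied to the resolution in Corollary~\ref{C:spec}. This involves only three terms, and defines a set by a set theoretic formula in $n$ and $F$. Comparison maps and horseshoe resolutions exist by Section~\ref{S:sets}. They give induced maps and connecting maps as usual \citep[\S\S2.4--2.5]{Weibel}. These maps are independent of the choices, so they too have set theoretic definitions. The checks of independence, naturality and exactness in degree $n$ apply $\Phi$ to only finitely many objects and arrows. For $n>0$ the functor $R^n\Phi$ vanishes on injectives, and every $F$ embeds in one.
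\end{proof}

The global section functor gives sheaf cohomology. Dimension shifting \citep[2.2.1]{Tohoku} shows these $\delta$-functors are universal through any given degree. We put it that way because MTT has no induction for formulas containing classes.

\section{The large tools}\label{S:tools}

\subsection{Large sites}

A topology on a class category is a collection of covering sieves satisfying Grothendieck's axioms. A \emph{cover} is a set of arrows generating a covering sieve. The site is locally small if its category is, and the covers within each small subcategory form a set. The last clause is needed because classes do not enter separation. A sheaf is a locally small presheaf in which each compatible family on a cover glues uniquely. Sheaves and their locally small transformations form collections. The next argument is the standard one for \citet[III.4.1]{SGA4}.

\begin{theorem}[Comparison lemma]
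Let $\cC$ be a small full subcategory of a locally small site $\cC'$, and suppose each object of $\cC'$ has a cover by objects of $\cC$. The sieves of $\cC$ which are covers in $\cC'$ form a topology $J$, and restriction is an equivalence from the sheaves on $\cC'$ to $\mathrm{Sh}(\cC,J)$.
\end{theorem}

\begin{proof}
By local smallness $J$ is a set, and so is the presheaf $hX=\Hom(-,X)$ on $\cC$ for each $X\in\cC'$. By transitivity, the members of a covering sieve with domain in $\cC$ form a cover. So $J$ inherits stability, as well as the other two axioms.

Let $G$ be a sheaf on $\cC'$, and let a subpresheaf $S\subseteq hX$ cover $X$. Any map $\alpha\colon S\to G|_{\cC}$ is a compatible family. Indeed, if $f,g\in S$ and $fa=gb$ with domain $Z$, then $a^*\alpha(f)$ and $b^*\alpha(g)$ agree on the cover $hZ$, so are equal. Hence $G(X)\cong\Hom(S,G|_{\cC})$. Taking $X\in\cC$ shows $G|_{\cC}$ is a sheaf. Taking $S=hX$ shows restriction is full and faithful.

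Conversely, for a sheaf $F$ on $\cC$ put $G(X)=\Hom(hX,F)$. This is locally small, and restricts to $F$ by Yoneda's lemma. A compatible family on a cover of $X$ amounts to a map $S\to F$, where $S\subseteq hX$ consists of the arrows factoring through the cover. Each element of $hX$ lies locally in $S$, so the map extends uniquely to $hX$. Thus $G$ is a sheaf.
\end{proof}

\subsection{Giraud's theorem}

We follow the usual plan \citep[Appendix]{MM}. The extra point is Step~3. Joint epimorphy quantifies over a class, so it does not visibly define a set of sieves.

\begin{theorem}[Giraud]
Let $\cE$ be locally small, with finite limits, disjoint stable coproducts of all families, stable effective quotients of all equivalence relations, and a set of generators. Then $\cE$ is a Grothendieck topos.
\end{theorem}

\begin{proof}
The hypotheses make $\cE$ a pretopos. We quote these first order facts about pretoposes \citep[A1.3--A1.4]{Elephant}: arrows have images, epics are stable under pullback, each epic is the quotient of its kernel pair, and an object with an arrow to an initial object is initial.

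Let $\cC$ be the full subcategory on the generators, and put $hX=\Hom(-,X)|_{\cC}$. The functor $h$ is faithful and preserves finite limits. Call a jointly epic set of arrows a \emph{cover}. Then $hX$ covers $X$, and covers compose. The image of a set of arrows into $X$ means the image of the induced arrow from their coproduct.

\emph{Step 1. If $(f_i\colon U_i\to X)$ is a cover and $g\colon Y\to X$, then the $w\in hY$ for which $gw$ factors through some $f_i$ cover $Y$.}
Pull back the epic $\coprod U_i\to X$ to an epic $Q\to Y$. The pullbacks $Q_i\to Q$ of the injections are jointly epic, and $hQ_i$ covers $Q_i$. The resulting composites into $Y$ are among the $w$.

\emph{Step 2. If a subpresheaf $S\subseteq hX$ covers $X$, each $\alpha\colon S\to hY$ comes from a unique arrow $X\to Y$.}
Put $P=\coprod_{f\in S}\dom f$, with injections $\iota_f$. The $f$ give an epic $e\colon P\to X$, and the $\alpha(f)$ give $a\colon P\to Y$. Let $p,q\colon R\to P$ be the kernel pair of $e$. By two uses of Step~1, $R$ is covered by those $w\in hR$ for which $pw$ and $qw$ have the forms $\iota_fb$ and $\iota_gc$. For these $fb=gc$, so $\alpha(f)b=\alpha(g)c$. Hence $ap=aq$, and $a$ factors uniquely through $e$.

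\emph{Step 3. The sieves of $\cC$ which are covers form a set $J$.}
Form one coproduct $Q=\coprod_{(U,S)}U$ over all objects $U\in\cC$ and sieves $S$ on $U$, with injections $j_{U,S}$. Let $N\subseteq Q$ be the image of all the arrows $j_{U,S}f$ with $f\in S$. We claim $S$ covers $U$ exactly when $j_{U,S}$ factors through $N$. This condition is bounded in the small subcategory spanned by $\cC$, $Q$ and $N$.

If $S$ covers, the pullback of $N$ along $j_{U,S}$ is both monic and epic, so invertible. Conversely, if $j_{U,S}$ factors through $N$, Step~1 covers $U$ by arrows $w\in hU$ with $j_{U,S}w=j_{U',S'}fa$ for some $f\in S'$. By disjointness either $w\in S$ or $\dom w$ is initial. Arrows of the second kind can be dropped from a cover, so $S$ covers.

Now $J$ is a topology, by Step~1 and composition of covers. By Step~2 each $hY$ is a sheaf and $h$ is full.

\emph{Step 4. Every sheaf $F$ is isomorphic to some $hX$.}
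First, every subsheaf $K\subseteq hZ$ is $hR$ for a subobject $R\subseteq Z$. Take $R$ to be the image of the set of arrows $K$. Then $K\subseteq hR$, and by Step~1 each element of $hR$ lies locally in $K$, hence in $K$.

Let $P$ be the coproduct of one copy of $U$ for each section $s\in F(U)$, with injections $\iota_s$. For $a\colon V\to U$ in $\cC$ put $\pi(\iota_sa)=a^*s$. This is well defined. If $\iota_sa=\iota_tb$, then either $s=t$ and $a=b$, or else $V$ is initial, in which case the empty sieve covers $V$ and $F(V)$ is a singleton. By Step~1 each element of $hP$ is locally of the form $\iota_sa$. So $\pi$ extends to a map $hP\to F$, which is onto.

Its kernel pair is $hR$ for some $R\subseteq P\times P$. Since $h$ is full, faithful and left exact, $R$ is an equivalence relation. Let $P\to X$ be its quotient. Then $hP\to hX$ has kernel pair $hR$, and is locally onto by Step~1. So $hX$ and $F$ are both the sheaf quotient of $hP$ by $hR$.
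\end{proof}

If the limits and colimits of $\cE$ are given by class functions, Step~4 specifies an inverse to $h$. Conversely, sheaf toposes satisfy the hypotheses by Theorem~\ref{T:topos}.

\subsection{Derived categories}

Let a class $\Sigma$ of arrows admit a calculus of fractions in a class category. A fraction is a pair of arrows, hence a set. Equivalence of fractions, and the relation of two fractions to a composite, are set theoretic. So is the statement that a class consists of the fractions equivalent to some one fraction. Thus the equivalence classes form a collection, as do the graphs of domain, codomain and composition. The category axioms and the universal property are checked on finitely many arrows at a time \citep[\S10.3]{Weibel}.

Complexes of sheaves of modules are sets, and so are homotopy classes of maps between them. The proof that quasi-isomorphisms admit a calculus of fractions \citep[\S10.4]{Weibel} uses finitely many shifts and cones, which are sets built from the given complexes. So MTT has the derived category, with a class of objects and a collection of arrows. The same applies to complexes of quasi-coherent sheaves.

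Our method also resolves complexes at no further cost.

\begin{corollary}
MC proves that every bounded below complex $A^\bullet$ of sheaves of modules has a quasi-isomorphism to a bounded below complex of injectives.
\end{corollary}

\begin{proof}
Say $A^n=0$ for $n<0$, and include all sections of $A^\bullet$ in $B$. Put $W^n=W$ for $n\ge0$ and $W^n=0$ otherwise. Each $C^n=A^{n+1}\oplus W^n$ is narrow. Starting from $\partial^{-2}=0$, use \eqref{E:step} and dependent choice to pick $v^n\colon C^n\to W^{n+1}$ with kernel the image of $\partial^{n-1}$, and put $\partial^n(a,w)=(-da,v^n(a,w))$. Then $\partial^n\partial^{n-1}=0$ and $\ker\partial^n\subseteq\ker v^n$, so $C^\bullet$ is exact. The two components of the $v^n$ are a chain map $A^\bullet\to W^\bullet$ and a differential on $W^\bullet$. The cone of this map is $C^\bullet$.
\end{proof}

\subsection{Geometric morphisms and fibred categories}

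A geometric morphism of sheaf toposes consists of two small sites, two class functors, a unit and a counit. The conditions on these data quantify only over sheaves and their maps. So geometric morphisms form a collection, as do the transformations between them. Composition is set theoretic, which gives the 2-category of sheaf toposes. Likewise the existence of cartesian lifts for a class functor is set theoretic, so fibred class categories and their cartesian functors form collections. This completes the proof of the Main Theorem.

\section{What follows for arithmetic?}

By Theorem~\ref{T:cons}, any statement about numbers proved in MTT with these tools is a theorem of MC. That each argument in EGA and SGA can be so expressed is a matter of inspecting those arguments, here as in McLarty's paper. We have reproved the general theorems on which that inspection relies. Our resolutions use a fixed finite number of power sets above the site and the sheaf. We have not minimized that number, and we make no claim about proving Fermat's Last Theorem in Peano arithmetic.

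\end{document}
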